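\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathfrak{D}_b}
\newcommand{\ralg}{\mathfrak{R}_b}
\newcommand{\up}[1]{\lceil #1\rceil_{*}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Short Proofs of the Exact Competitive Ratios\\
of the $b$-Scaling Strategies for Non-Clairvoyant Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the total weighted completion time on one machine when processing times are unknown and an interrupted job loses all its progress. Jäger, Sagnol, Schmidt genannt Waldschmidt, and Warode proved that the deterministic and the randomized $b$-scaling strategy have competitive ratios exactly $1+\frac{2b^{3/2}}{b-1}$ and $\frac{2b+\sqrt b-1}{\sqrt b\ln b}$. Their proof bounds eigenvalues of Toeplitz matrices. We derive both upper bounds, for every $b>1$ and arbitrary weights, from one application of the Cauchy--Schwarz inequality, and we match them with explicit unit-weight instances. The same proofs cover the recent generalization to lossy preemption. We also shorten the proof that Weighted Shortest Elapsed Time First is $2$-competitive in the presence of release dates.
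\end{abstract}

\section{Introduction}

In the problem $1\,||\sum w_jC_j$, one machine has to execute $n$ jobs with processing times~$p_j$ and weights~$w_j$, and the cost of a schedule is the weighted sum of the completion times~$C_j$. If all data are known, it is optimal to sort the jobs by $p_j/w_j$~\cite{Smi56}. A \emph{non-clairvoyant} scheduler learns $p_j$ only by finishing job~$j$, and it has to interrupt jobs in order to stay within a constant factor of the optimum. If interrupted jobs can be resumed for free, the best possible factor is~$2$~\cite{MPT94,KC03}.

In the \emph{kill-and-restart} model, an interruption destroys the work done on a job. For this model, Jäger, Sagnol, Schmidt genannt Waldschmidt, and Warode~\cite{JSSW25} analyzed the $b$-scaling strategy~$\alg$, which grants every unfinished job~$j$ a time budget of $w_jb^q$ in round~$q\in\Z$. They also analyzed a variant~$\ralg$ with a random job order and a random shift of the exponents. Their main result is the exact competitive ratio of both strategies.

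Their proof takes several steps. For~$\alg$, it overestimates the mutual delay of two jobs by a piecewise linear function and moves all ratios $p_j/w_j$ to powers of~$b$. This leaves a quotient of quadratic forms, which a Cholesky decomposition turns into an eigenvalue problem for a bordered Toeplitz matrix. For~$\ralg$, the jobs are grouped into finer and finer buckets, and the bandwidth of the matrix tends to infinity. Tight instances are obtained by rounding approximate eigenvectors.

\paragraph{Our Contribution.}
We give a short, self-contained proof of this result that needs none of these steps. The result consists of the following four statements, all due to~\cite{JSSW25}. The first two concern the deterministic strategy.

\begin{restatable*}{theorem}{DetUB}\label{thm:detUB}
Let $b>1$. Every instance~$I$ satisfies $\alg(I)\le\bigl(1+\frac{2b^{3/2}}{b-1}\bigr)\opt(I)$. The best choice is $b=3$, for which the factor is $1+3\sqrt3$.
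\end{restatable*}

\begin{restatable*}{theorem}{DetLB}\label{thm:detLB}
Let $b>1$. There are unit-weight instances $I_1,I_2,\dotsc$ along which $\alg(I_L)/\opt(I_L)$ tends to $1+\frac{2b^{3/2}}{b-1}$.
\end{restatable*}

The other two concern the randomized strategy.

\begin{restatable*}{theorem}{RandUB}\label{thm:randUB}
Let $b>1$. Every instance~$I$ satisfies $\ralg(I)\le\frac{2b+\sqrt b-1}{\sqrt b\ln b}\,\opt(I)$. The best choice is $b\approx8.16$, for which the factor is below $3.032$.
\end{restatable*}

\begin{restatable*}{theorem}{RandLB}\label{thm:randLB}
Let $b>1$. There are unit-weight instances $I_1,I_2,\dotsc$ along which $\ralg(I_L)/\opt(I_L)$ tends to $\frac{2b+\sqrt b-1}{\sqrt b\ln b}$.
\end{restatable*}

Our proof expresses all costs through the function
\begin{equation}\label{eq:G}
 G(\lambda)\coloneqq\sum_{j=1}^n\sum_{k=1}^n w_jw_k\min(s_k,\lambda s_j),
 \qquad\text{where } s_j\coloneqq\frac{p_j}{w_j}.
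\end{equation}
The optimum is at least $G(1)/2$. Summing a geometric series bounds the cost of~$\alg$ by $\opt+\frac{b}{b-1}G(b)$, and it gives an exact formula for the cost of~$\ralg$ in terms of~$G$. Both upper bounds then follow from $G(\lambda)\le\sqrt\lambda\,G(1)$, which is a case of the Cauchy--Schwarz inequality. This inequality is nearly tight when the number of jobs longer than~$t$ is roughly proportional to $t^{-1/2}$, and this suggests the worst-case instances. For~$\ralg$, the processing times $1,\frac14,\frac19,\dotsc$ work for all~$b$ at once.

The preemptive result of~\cite{JSSW25}, on the Weighted Shortest Elapsed Time First rule (WSETF), also has a short proof, which is independent of the rest.

\begin{restatable*}{theorem}{WSETFthm}\label{thm:wsetf}
On every instance with release dates, the cost of WSETF is at most twice that of an optimal preemptive schedule.
\end{restatable*}

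Finally, we show that our analysis of $b$-scaling carries over to lossy preemption. We do not revisit the general lower bound of~$3$ from~\cite{JSSW25} or the bounds given there for $b$-scaling with release dates or parallel machines.

\paragraph{Related Work.}
\subparagraph{Non-preemptive scheduling.}
Cole, Correa, Gkatzelis, Mirrokni, and Olver~\cite{CCGMO11} wrote the cost of Smith's rule, up to diagonal terms, as half the squared $L^2$-norm of the function $t\mapsto\sum_{j:s_j>t}w_j$. They combined this with the Cauchy--Schwarz inequality to bound the price of anarchy of scheduling games. We borrow this representation. What we add is that the cost of $b$-scaling is governed by the inner products of this function with its own dilations.

\subparagraph{Preemptive scheduling.}
Round-robin was shown to be $2$-competitive by Motwani, Phillips, and Torng~\cite{MPT94}, and its weighted version, whose cost is~$G(1)$, by Kim and Chwa~\cite{KC03}. Splitting the objective into the delays that jobs cause each other is standard in this line of work, and it is also the first step in~\cite{JSSW25}.

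\subparagraph{Kill-and-restart scheduling.}
Shmoys, Wein, and Williamson~\cite{SWW95} studied restarts for the makespan objective, and Feng, Yang, and Zhang~\cite{FYZ26} use geometric restarts under memory constraints. Besides~\cite{JSSW25}, the work closest to ours is that of Jäger, Klimm, Schicker, and Warode~\cite{JKSW26}. They extend both exact ratios to a model in which an interruption destroys only part of the progress. They follow the method of~\cite{JSSW25}, including its spectral bounds, buckets, and eigenvectors. We know of no earlier proof of the exact ratios by another method.

\subparagraph{Further related work.}
Shifting a geometric sequence by a random offset is a familiar device in search problems; see, e.g., Kao, Reif, and Tate~\cite{KRT96}. Estimating a homogeneous kernel one dilation at a time, and testing sharpness on functions close to $t^{-1/2}$, is the classical approach to the inequalities of Hilbert and Hardy~\cite[Chapter~IX]{HLP52}.

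\section{Preliminaries}

An instance~$I$ consists of jobs $j\in[n]$ with $p_j,w_j>0$, and $s_j=p_j/w_j$ is the \emph{Smith ratio} of~$j$. We use the name of a strategy also for its (expected) cost, and we omit~$I$ when it is fixed. The only scheduling result we use is Smith's rule~\cite{Smi56}: running the jobs in non-decreasing order of~$s_j$ is optimal. In that schedule, each job contributes $w_jp_j=w_j^2s_j$ through its own processing, and each pair of distinct jobs contributes $w_jw_k\min(s_j,s_k)$ through the delay of the later one. With $G$ as in~\eqref{eq:G}, this gives
\begin{equation}\label{eq:opt}
 \opt=\sum_{1\le j\le k\le n}w_jw_k\min(s_j,s_k)=\frac12\Bigl(G(1)+\sum_{j=1}^n w_jp_j\Bigr).
\end{equation}
For $t\ge0$ let $W(t)\coloneqq\sum_{j:s_j>t}w_j$.

\begin{lemma}\label{lem:CS}
For every $\lambda>0$,
\[
 G(\lambda)=\int_0^\infty W(t)\,W(t/\lambda)\dd t\le\sqrt\lambda\,G(1).
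\]
\end{lemma}
\begin{proof}
The set of all $t\ge0$ with $s_k>t$ and $s_j>t/\lambda$ is an interval of length $\min(s_k,\lambda s_j)$. Multiplying by $w_jw_k$ and summing over $j$ and $k$ gives the identity. By the Cauchy--Schwarz inequality,
\[
 G(\lambda)^2\le\int_0^\infty W(t)^2\dd t\cdot\int_0^\infty W(t/\lambda)^2\dd t=G(1)\cdot\lambda\,G(1).\qedhere
\]
\end{proof}

\paragraph{Kill-and-Restart Strategies.}
A \emph{probing} of job~$j$ with budget~$\tau$ occupies the machine for $\min(p_j,\tau)$ time units. If $p_j\le\tau$, it \emph{succeeds} and completes the job. Otherwise it \emph{fails}, and the work is lost. We write $Y_j(t)$ for the total time spent on~$j$ up to time~$t$.

\section{\texorpdfstring{The $b$-Scaling Strategy}{The b-Scaling Strategy}}\label{sec:scaling}

We recall the strategy from~\cite{JSSW25}. Fix $b>1$, an order of the jobs, and an offset $\xi\in[0,1]$. We call the numbers $b^{q+\xi}$, $q\in\Z$, \emph{scales}. There is one round for each scale, and the rounds are executed by increasing scale, from time~$0$ and without idle time. In the round of scale~$x$, the unfinished jobs are probed in the given order, job~$j$ with budget~$w_jx$. There is no first round, but the rounds preceding any given one have finite total length. The strategy~$\alg$ uses the input order and $\xi=0$. The strategy~$\ralg$ draws the order and the offset independently and uniformly at random.

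For $u>0$ let $\up{u}$ be the smallest scale that is at least~$u$, so that $u\le\up{u}<bu$. Job~$j$ is completed in the round of scale~$\up{s_j}$. Let $t$ be the end of any probing, and let $x$ be the scale of the last probing of job~$k$ up to time~$t$. The earlier probings of~$k$ have scales $x/b,x/b^2,\dotsc$, and all of them have failed. Hence
\begin{equation}\label{eq:Y}
 Y_k(t)=w_k\Bigl(\min(s_k,x)+\frac{x}{b-1}\Bigr).
\end{equation}
Below, the constants in $O(\cdot)$ depend only on~$b$.

\subsection{\texorpdfstring{Tight Analysis of the Deterministic $b$-Scaling Strategy}{Tight Analysis of the Deterministic b-Scaling Strategy}}

We first bound the cost in terms of~$G$.

\begin{lemma}\label{lem:det}
Every instance satisfies $\alg\le\opt+\frac{b}{b-1}\,G(b)$.
\end{lemma}
\begin{proof}
Fix jobs $j$ and $k$, possibly equal, and let $m\coloneqq\min(s_k,s_j)$ and $M\coloneqq\min(s_k,bs_j)\ge m$. Let $x$ be the scale of the last probing of~$k$ up to time~$C_j$. Then $x\le\min(\up{s_k},\up{s_j})<bm$, and in particular $\min(s_k,x)\le M$.

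If $C_k>C_j$, this probing has failed, so $x=\min(s_k,x)\le M$. If $C_k\le C_j$, we use $x<bm\le M+(b-1)m$ instead. In both cases, \eqref{eq:Y} gives
\[
 Y_k(C_j)\le w_k\Bigl(\frac{b}{b-1}\min(s_k,bs_j)+\mathbf 1_{\{C_k\le C_j\}}\min(s_k,s_j)\Bigr).
\]
Multiply by~$w_j$ and sum over all $j$ and $k$. Since $C_j=\sum_kY_k(C_j)$, the left side becomes~$\alg$. The first terms on the right add up to $\frac{b}{b-1}G(b)$. As completion times are distinct, the indicator selects every diagonal pair and one ordering of every other pair. So the second terms add up to~$\opt$ by~\eqref{eq:opt}.
\end{proof}

\DetUB
\begin{proof}
Lemma~\ref{lem:CS} and~\eqref{eq:opt} give $G(b)\le\sqrt b\,G(1)\le2\sqrt b\,\opt$, and the bound follows from Lemma~\ref{lem:det}. The logarithmic derivative of $b^{3/2}/(b-1)$ is $\frac{b-3}{2b(b-1)}$, so the factor is smallest at $b=3$.
\end{proof}

For the matching instances, we let each job narrowly miss a budget and put the long jobs first.

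\DetLB
\begin{proof}
Let $\varepsilon\coloneqq(b-1)/L$ and $N_q\coloneqq\lfloor b^{(L-q)/2}\rfloor$, so that $1<1+\varepsilon\le b$ and $N_{L+1}=0$. For $q=0,\dotsc,L$, the instance~$I_L$ has $N_q-N_{q+1}$ jobs of length $(1+\varepsilon)b^q$. The jobs are listed from longest to shortest.

For $q\in[L]$, the round of scale~$b^q$ starts with $N_{q-1}$ unfinished jobs, and its first $N_q$ probings fail. These probings delay each of the $N_{q-1}$ jobs by $b^qN_q$. Deleting all failed probings and closing the gaps leaves a feasible schedule, which costs at least~$\opt$. Therefore
\begin{equation}\label{eq:waste}
 \alg-\opt\ge\sum_{q=1}^Lb^qN_qN_{q-1}=\sum_{q=1}^L\Bigl(\sqrt b\,b^L+O\bigl(b^{(L+q)/2}\bigr)\Bigr)=\sqrt b\,Lb^L+O(b^L).
\end{equation}
For unit weights we have $\sum_jp_j=\int_0^\infty W(t)\dd t$, so \eqref{eq:opt} and Lemma~\ref{lem:CS} give $\opt=\frac12\int_0^\infty\bigl(W(t)^2+W(t)\bigr)\dd t$. Thus
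\[
 \frac{\opt}{1+\varepsilon}=\frac{N_0^2+N_0}{2}+\sum_{q=1}^L(b^q-b^{q-1})\,\frac{N_q^2+N_q}{2}=\frac{b-1}{2b}\,Lb^L+O(b^L).
\]
Dividing, we obtain $\alg/\opt\ge1+\frac{2b^{3/2}}{b-1}-O(1/L)$. Together with Theorem~\ref{thm:detUB}, this proves the claim.
\end{proof}

\subsection{\texorpdfstring{Tight Analysis of the Randomized $b$-Scaling Strategy}{Tight Analysis of the Randomized b-Scaling Strategy}}

For the randomized strategy, the counterpart of Lemma~\ref{lem:det} is an identity.

\begin{lemma}\label{lem:rand}
Every instance satisfies
\[
 2\,\ralg=\int_{-1}^1G(b^v)\dd v+\frac{G(1/b)+G(1)}{\ln b}+\sum_{j=1}^nw_jp_j.
\]
\end{lemma}
\begin{proof}
For $0<u\le\max_ks_k$ let $T(u)$ be the time at which the round of scale~$\up{u}$ ends. The last probing of job~$k$ up to this time has scale $\min(\up{s_k},\up{u})=\up{\min(s_k,u)}$. By~\eqref{eq:Y}, whatever the job order,
\[
 T(u)=\sum_{k=1}^nw_k\Bigl(\min(s_k,\up{u})+\frac{\up{\min(s_k,u)}}{b-1}\Bigr).
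\]
For any fixed $z>0$ we have $\up{z}=b^Vz$, where $V=(\xi-\log_bz)\bmod1$ is uniform on $[0,1)$. In particular, $\E\up{z}=\frac{b-1}{\ln b}\,z$. Hence
\begin{equation}\label{eq:ET}
 \E[T(u)]=\sum_{k=1}^nw_k\Bigl(\int_0^1\min(s_k,b^vu)\dd v+\frac{\min(s_k,u)}{\ln b}\Bigr).
\end{equation}

Job~$j$ is completed in the round that lasts from $T(s_j/b)$ to $T(s_j)$. Given~$\xi$, the lengths of the probings in this round are fixed. The probing of~$j$ has length~$p_j$, and each of the others precedes it with probability~$\frac12$. So the expected midpoint of this probing is the midpoint of the round, which gives
\[
 2\,\E[C_j]=\E[T(s_j/b)]+\E[T(s_j)]+p_j.
\]
Insert~\eqref{eq:ET}, multiply by~$w_j$, and sum over~$j$. The first term yields $\int_{-1}^0G(b^v)\dd v+G(1/b)/\ln b$, and the second yields $\int_0^1G(b^v)\dd v+G(1)/\ln b$.
\end{proof}

\RandUB
\begin{proof}
Lemmas~\ref{lem:CS} and~\ref{lem:rand} give $2\,\ralg\le\rho\,G(1)+\sum_jw_jp_j$, where
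\begin{equation}\label{eq:rho}
 \rho\coloneqq\int_{-1}^1b^{v/2}\dd v+\frac{b^{-1/2}+1}{\ln b}=\frac{2b+\sqrt b-1}{\sqrt b\ln b}.
\end{equation}
Since $\rho\ge\int_0^1b^{v/2}\dd v\ge1$, equation~\eqref{eq:opt} implies $\ralg\le\rho\,\opt$. With $y=\ln b$, the factor $\rho=(2e^{y/2}+1-e^{-y/2})/y$ is the sum of $2/y$ and a power series with positive coefficients, so it is convex in~$y$. Numerically, its minimum is $3.0311\ldots$, attained at $b\approx8.16$.
\end{proof}

Because Lemma~\ref{lem:rand} is an identity, tightness is a matter of evaluating~$G$.

\RandLB
\begin{proof}
Let $I_L$ have the processing times $p_j=1/j^2$, $j\in[L]$. In the optimal schedule, $p_j$ counts towards $j$ completion times, so $\opt=\sum_{j=1}^L1/j\le\ln L+1$. For $t\in[L^{-2},1]$ we have $W(t)\ge t^{-1/2}-1\ge0$. Hence, for $L\ge b$ and uniformly in $\lambda\in[1/b,b]$,
\[
 G(\lambda)\ge\int_{b/L^2}^{1/b}\Bigl(\frac1{\sqrt t}-1\Bigr)\Bigl(\frac{\sqrt\lambda}{\sqrt t}-1\Bigr)\dd t
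 \ge\int_{b/L^2}^{1/b}\Bigl(\frac{\sqrt\lambda}{t}-\frac{1+\sqrt b}{\sqrt t}\Bigr)\dd t=2\sqrt\lambda\,\ln L-O(1).
\]
By Lemma~\ref{lem:rand} and~\eqref{eq:rho}, it follows that $\ralg\ge\rho\ln L-O(1)$. Together with Theorem~\ref{thm:randUB}, this proves the claim.
\end{proof}

\section{Weighted Shortest Elapsed Time First}

In this section, preemption is free and job~$j$ arrives at a release date $r_j\ge0$. At any time~$t$, WSETF shares the whole machine among those released, unfinished jobs~$k$ that minimize $Y_k(t)/w_k$, in proportion to their weights.

The busy interval used below and the form of inequality~\eqref{eq:perjob} come from~\cite{JSSW25}. There the inequality is proved for the preemptive version of Smith's rule, by way of job splitting and auxiliary instances without release dates, and mean busy times link it to the optimum. We observe that it holds directly for every feasible schedule.

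\WSETFthm
\begin{proof}
Let $C_j$ and $C_j^*$ be the completion times under WSETF and in an optimal preemptive schedule, respectively. Fix a job~$j$. Call a job~$k$ \emph{urgent} at time~$t$ if $t\ge r_k$ and $Y_k(t)<\min(p_k,w_ks_j)$ under WSETF. Each job~$k$ is urgent during a half-open interval starting at~$r_k$, and for job~$j$ this interval is $[r_j,C_j)$. Whenever some job is urgent, WSETF devotes the whole machine to urgent jobs.

Let $a\le r_j$ be the smallest time such that these intervals cover $[a,C_j)$. By minimality, every job~$k$ that is urgent at some time in $[a,C_j)$ has $r_k\ge a$. Thus
\[
 C_j-a\le\sum_{k:r_k\ge a}\min(p_k,w_ks_j).
\]
The optimal schedule executes all jobs with $r_k\ge a$ and $C_k^*\le C_j^*$ within $[a,C_j^*]$, so their terms add up to at most $C_j^*-a$. Bounding every other term by $w_ks_j$ gives
\begin{equation}\label{eq:perjob}
 w_jC_j\le w_jC_j^*+p_j\sum_{k:C_k^*>C_j^*}w_k.
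\end{equation}
Summed over~$j$, the last term becomes $\sum_kw_k\sum_{j:C_j^*<C_k^*}p_j\le\sum_kw_kC_k^*$.
\end{proof}

\section{\texorpdfstring{Extension of the $b$-Scaling Analysis to Lossy Preemption}{Extension of the b-Scaling Analysis to Lossy Preemption}}

In the model of~\cite{JKSW26}, an interrupted job keeps a fraction $\gamma\in[0,1)$ of its progress. The $b$-scaling strategies perform the same sequence of probings as before, but a probing of job~$k$ at scale~$x$ now takes only $w_k(\min(s_k,x)-\gamma x/b)$ time units. Our proofs also yield the exact ratios in this model.

\begin{theorem}[Jäger, Klimm, Schicker, and Warode]
For $b>1$ and $\gamma\in[0,1)$, the competitive ratios of $\alg$ and $\ralg$ are, respectively,
\[
 1-\gamma+\frac{2\sqrt b\,(b-\gamma)}{b-1}
 \qquad\text{and}\qquad
 \frac{2b+(1-\gamma)\sqrt b-1-\gamma}{\sqrt b\ln b}.
\]
\end{theorem}
\begin{proof}
In~\eqref{eq:Y}, the term $\frac{x}{b-1}$ is multiplied by $1-\gamma$. Failed probings shrink by the factor $1-\gamma/b$, and the length of the successful probing of~$j$ lies between $(1-\gamma)p_j$ and~$p_j$.

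The estimates in the proof of Lemma~\ref{lem:det} now give $\alg\le(1-\gamma)\opt+\frac{b-\gamma}{b-1}G(b)$, and $G(b)\le2\sqrt b\,\opt$ yields the upper bound. On the instances from Theorem~\ref{thm:detLB}, the argument for~\eqref{eq:waste} gives $\alg-(1-\gamma)\opt\ge(1-\gamma/b)\sum_{q=1}^Lb^qN_qN_{q-1}$, which matches this bound as $L\to\infty$.

In Lemma~\ref{lem:rand}, the second term is multiplied by $1-\gamma$. In the third, $p_j$ is replaced by the expected length of the successful probing of~$j$. The proofs of Theorems~\ref{thm:randUB} and~\ref{thm:randLB} use only that the third term lies between $0$ and $\sum_jw_jp_j$. So the competitive ratio is $\int_{-1}^1b^{v/2}\dd v+(1-\gamma)\frac{b^{-1/2}+1}{\ln b}$, which is the stated value.
\end{proof}

\section{Conclusion}

The exact competitive ratios of both $b$-scaling strategies follow from the inequality $G(\lambda)\le\sqrt\lambda\,G(1)$. It accounts for the square roots in the two formulas, and its near-equality cases give the worst-case instances. Our argument uses that all jobs pass through the rounds together on one machine. It would be interesting to find a substitute for~$G$ that gives exact ratios for $b$-scaling with release dates or on parallel machines.

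\begin{thebibliography}{10}

\bibitem{CCGMO11}
R.~Cole, J.~R. Correa, V.~Gkatzelis, V.~Mirrokni, and N.~Olver.
Inner product spaces for MinSum coordination mechanisms.
In \emph{Proc.\ 43rd ACM Symposium on Theory of Computing}, pages 539--548, 2011.

\bibitem{FYZ26}
Y.~Feng, Z.~Yang, and Y.~Zhang.
Competitive non-clairvoyant KV-cache scheduling for LLM inference.
arXiv:2601.22996, 2026.

\bibitem{HLP52}
G.~H. Hardy, J.~E. Littlewood, and G.~Pólya.
\emph{Inequalities}. Cambridge University Press, 2nd edition, 1952.

\bibitem{JKSW26}
S.~Jäger, M.~Klimm, M.~Schicker, and P.~Warode.
Non-clairvoyant scheduling with lossy preemption.
arXiv:2612.06462, 2026.

\bibitem{JSSW25}
S.~Jäger, G.~Sagnol, D.~Schmidt genannt Waldschmidt, and P.~Warode.
Competitive kill-and-restart and preemptive strategies for non-clairvoyant scheduling.
\emph{Mathematical Programming}, 210:457--509, 2025. Our descriptions of the proofs refer to arXiv:2211.02044.

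\bibitem{KRT96}
M.-Y. Kao, J.~H. Reif, and S.~R. Tate.
Searching in an unknown environment: An optimal randomized algorithm for the cow-path problem.
\emph{Information and Computation}, 131:63--79, 1996.

\bibitem{KC03}
J.-H. Kim and K.-Y. Chwa.
Non-clairvoyant scheduling for weighted flow time.
\emph{Information Processing Letters}, 87:31--37, 2003.

\bibitem{MPT94}
R.~Motwani, S.~Phillips, and E.~Torng.
Nonclairvoyant scheduling.
\emph{Theoretical Computer Science}, 130:17--47, 1994.

\bibitem{SWW95}
D.~B. Shmoys, J.~Wein, and D.~P. Williamson.
Scheduling parallel machines on-line.
\emph{SIAM Journal on Computing}, 24:1313--1331, 1995.

\bibitem{Smi56}
W.~E. Smith.
Various optimizers for single-stage production.
\emph{Naval Research Logistics Quarterly}, 3:59--66, 1956.

\end{thebibliography}
\end{document}
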